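# On Geller's conjecture in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geller's conjecture predicts that a one-dimensional reduced local ring is regular if its $K_2$ injects into the $K_2$ of its total ring of fractions. In characteristic $p$ this is known when the residue field is perfect. We prove it for an arbitrary residue field when $p$ is odd and the normalization is finite and tamely ramified, in particular whenever the normalization is finite and $p$ exceeds the multiplicity. We write down explicit elements of the kernel and detect them with a regulator built from Witt vectors and the $p$-adic dilogarithm.

## 1. Introduction and statement of results

**Motivation 1.1.** By a theorem of Dennis and Stein [3], the group $K_2$ of a discrete valuation ring injects into the $K_2$ of its fraction field. Geller [5] proposed that this property characterizes regularity in dimension one, and treated seminormal rings. Krishna [10] reduced the conjecture for curves in characteristic zero to an Artinian analogue. In characteristic $p$ the best result we know of is due to Morrow (Theorem 2.16 of [11]). He proved the conjecture for rings with finite normalization and *perfect* residue field.

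Perfectness is a serious restriction. It excludes the local ring of a variety of dimension at least two at the generic point of a divisor. It is also essential to Morrow's proof, which rests on the vanishing of the continuous relative $K_2$ of the normalization. That group is large as soon as the residue field has non-zero absolute differentials, and the obvious symbols of a singular ring may survive in it. Gao [4] has recently shown that this effect makes Krishna's Artinian conjecture false over $\mathbb C$.

We show that in characteristic $p$ there is a second source of elements in the kernel, which the differentials of the residue field do not affect. These elements come from the identity $\{1-x^q,x\}=q\{1-x,x\}=0$, where $q$ is a power of $p$. Related phenomena appear in the $K$-groups of cuspidal curves over perfect rings computed by Hesselholt and Nikolaus [6], and in Ünver's work on additive dilogarithms [12].

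**Notation 1.2.** Let $A$ be a reduced Noetherian local ring of dimension one and characteristic $p>0$, with maximal ideal $\mathfrak m$, residue field $k$ and total ring of fractions $F$. We always assume that its normalization $B$ is finite over $A$, as it is when $A$ is excellent. Let $\mathfrak n_1,\dots,\mathfrak n_s$ be the maximal ideals of $B$, let $k_i=B/\mathfrak n_i$, and write $\mathfrak mB=\prod\mathfrak n_i^{e_i}$.

**Definition 1.3.** We say that $A$ is *tame* if every $e_i$ is prime to $p$ and every extension $k_i/k$ is separable. No condition is imposed on $k$ itself.

**Theorem 1.4.** *Assume that $p$ is odd and $A$ is tame. Then $K_2(A)\to K_2(F)$ is injective if and only if $A$ is regular.*

The multiplicity of $A$ is $\sum e_i[k_i:k]$, and it is at least two when $A$ is singular. The multiplicities of a projective variety are bounded by its degree. Hence we get the following consequence.

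**Corollary 1.5.** *(i) Geller's conjecture holds for $A$ if $p$ is larger than the multiplicity of $A$.*

*(ii) Let $X$ be an integral projective variety of degree less than $p$ over an algebraically closed field of characteristic $p$. Then $X$ is regular in codimension one if and only if $K_2(\mathcal O_{X,x})$ injects into the $K_2$ of the function field for every point $x$ of codimension one.*

**Remark 1.6.** We do not settle the conjecture in characteristic $p$ completely. For imperfect $k$, the case $p=2$ and the case of rings which are not tame remain open. See Remark 5.6.

**Method 1.7.** The difficulty is to prove that the elements we construct are non-zero. The ring $A$ need not be graded or liftable to characteristic zero, and we have no control over its equations. We compare two lifts of a unit to the Witt vectors: the Teichmüller lift, and a lift coming from a presentation of the ring. The resulting regulator moves a symbol lying deep in the conductor to a weight below three, where the equations cannot interfere.

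The formula is modelled on Bloch's description of $K_2$ by logarithmic forms [1] and on Kato's syntomic symbol [9]. It uses Coleman's modified dilogarithm [2], and Deligne's description of Witt vectors by series with fractional exponents (see [7]). We prove what we need about these objects. We use van der Kallen's theorem [8] that for a local ring $R$ with infinite residue field, $K_2(R)$ is the quotient of $R^*\otimes R^*$ by the Steinberg relations.

**Contents 1.8.** The second chapter collects facts about Witt vectors and the dilogarithm. The regulator is constructed in the third chapter and evaluated on Dennis–Stein symbols in the fourth. Theorem 1.4 is proved in the fifth chapter. From now on $p$ is odd.

## 2. Witt vectors and the dilogarithm

**Notation 2.1.** Let $\kappa$ be an algebraically closed field of characteristic $p$, and let $W=W(\kappa)$. Let $S$ be a finite product of copies of $\kappa[[t]]$, and let $\operatorname{Frac}S$ be its total ring of fractions. To each factor we attach a positive integer $e$, and we give the monomial $t^r$ in that factor the *weight* $r/e$. For $a\in S$ let $v(a)$ be the least weight of a non-zero term of $a$, taken over all factors.

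We fix a subalgebra $R=\kappa\oplus\mathfrak r$ of $S$ such that $v\ge1$ on $\mathfrak r$, and such that $R$ contains every $a\in S$ with $v(a)$ sufficiently large. It is a complete local ring with maximal ideal $\mathfrak r$.

**Definition 2.2.** The following definitions are made factor by factor. Let $\mathcal M$ be the group of all formal sums $\sum c_rt^r$, where $c_r\in W$ and $0\le r\in\mathbb Z[1/p]$. Let $\mathcal R\subset\mathcal M$ consist of the sums such that, for all $n$ and $N$, only finitely many $c_r$ with $r\le N$ lie outside $p^nW$. Multiplication of series makes $\mathcal R$ a ring and $\mathcal M$ an $\mathcal R$-module.

The ring $\mathcal R$ is $p$-adically complete and torsion-free, and $\mathcal R/p$ is the completed perfection of $S$, to which $v$ extends. Therefore $\mathcal R=W(\mathcal R/p)$, and
$$W(R)\subseteq W(S)\subset\mathcal R,\qquad [t^r]=t^r.$$
In particular the Teichmüller lift $[a]$ has no term of weight less than $v(a)$. The Frobenius and the Verschiebung are given by
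$$\varphi\Big(\sum c_rt^r\Big)=\sum\varphi(c_r)t^{pr},\qquad V=p\varphi^{-1},$$
and the same formulas define them on $\mathcal M$. Finally put
$$\theta\Big(\sum c_rt^r\Big)=\sum rc_rt^r.$$

**Lemma 2.3.** *(i) The map $\theta$ is a $W$-linear derivation $W(S)\to\mathcal M$. It satisfies $\theta\varphi=p\varphi\theta$ and $V\theta=p\theta V$.*

*(ii) There is a homomorphism $\delta:(\operatorname{Frac}S)^*\to\mathcal M$ such that $\varphi\delta(b)=\delta(b)$ for every $b$, and $\theta[b]=[b]\delta(b)$ if moreover $b\in S$.*

*Proof.* We may assume that $S=\kappa[[t]]$. The set of $f\in\mathcal R$ with $\theta f\in\mathcal M$ is a $p$-adically closed subgroup stable under $V$. If $\tilde a\in W[[t]]$ lifts $a\in S$, then $\theta(\tilde a^{p^n})$ is divisible by $p^n$, so this subgroup contains $\varphi^{-n}(\tilde a^{p^n})$. These elements converge to $[a]$. Hence the subgroup contains $W(S)$. The remaining claims of (i) can be checked on coefficients.

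For $b=t^nu$ with $u\in S^*$, put $\delta(b)=n+[u]^{-1}\theta[u]$. Applying $\theta$ to $\varphi[u]=[u]^p$ gives $\varphi\delta(u)=\delta(u)$, and (ii) follows. $\square$

**Definition 2.4.** Fix a real number $0<w<3$. We call an element of $\mathcal M$ *negligible* if it has no term of weight at most $w$. The negligible elements form an $\mathcal R$-submodule $\mathcal N$. The product of a negligible element of $\mathcal R$ and any element of $\mathcal M$ is also negligible. Put
$$\mathcal E=\theta(pW(R)),\qquad \mathcal T=\mathcal M/(\mathcal E+\mathcal N).$$
Our regulator will take values in the abelian group $\mathcal T$.

**Lemma 2.5.** *Let $x\in S$ with $v(x)>0$, and let $j\ge1$. If $\theta(p^j[x])$ is zero in $\mathcal T$, then there is a $b\in R$ such that*
$$v(x^{p^{j-1}}-b)>p^{j-1}w.$$

*Proof.* There is an $h\in W(R)$ such that $\theta(p^{j-1}[x]-h)$ is negligible. On every factor the constant term of $h$ is its image under $W(R)\to W(\kappa)$. After subtracting this constant from $h$, we may assume that $p^{j-1}[x]-h$ is itself negligible.

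Write $h=\sum_{n\ge0}p^n[h_n^{1/p^n}]$ with $h_n\in R$. Suppose that $n\le j-1$ and that the summands of index less than $n$ are negligible. Remove them, divide by $p^n$ and reduce modulo $p$. If $n<j-1$ we get $v(h_n^{1/p^n})>w$, so the summand of index $n$ is negligible too. If $n=j-1$ we get $v(x-h_n^{1/p^n})>w$. By induction $b=h_{j-1}$ has the required property. $\square$

**Definition 2.6.** Recall that $V(a)V(b)=pV(ab)$. Hence every $Z\in VW(R)$ satisfies $Z^n\in p^{n-1}VW(R)$. The logarithm series therefore defines a homomorphism $1+VW(R)\to VW(R)$. For $U\in W(R)^*$ with image $u\in R^*$ put
$$\lambda(U)=\log([u]/U).$$
The map $\lambda$ is a homomorphism, and termwise differentiation gives
$$\theta\lambda(U)=\delta(u)-\theta U/U.$$

For $i=1,2$ let
$$\ell_i(X)=\sum_{m\ge1,\ p\nmid m}\frac{X^m}{m^i}.$$
This series is congruent modulo $p^n$ to $(1-X^{p^n})^{-1}\sum_{m<p^n,\,p\nmid m}m^{-i}X^m$. So it belongs to the $p$-adic completion of $\mathbb Z_p[X,(1-X)^{-1}]$, which embeds in $\mathbb Z_p[[X]]$. In this ring we have
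$$X\ell_2'(X)=\ell_1(X),\qquad \log\frac{(1-X)^p}{1-X^p}=-p\,\ell_1(X),\qquad \ell_1(X)\equiv X\bmod X^2.$$
We may substitute $X=[u]$ for every $u\in S$ with $1-u\in S^*$. The values lie in $W(R)$ when $u\in R$.

**Lemma 2.7.** *Let $u\in R$ with $1-u\in R^*$. Then*
$$\lambda(1-[u])=-\sum_{n\ge1}V^n\ell_1([u]).$$
*If $u$ is not a zero divisor in $S$, then for every $n\ge1$ we have*
$$V^n(\ell_1([u]))\,\delta(u)=\theta\big(p^nV^n\ell_2([u])\big),$$
*and consequently $\lambda(1-[u])\delta(u)\in\mathcal E$.*

*Proof.* Put $\lambda_1=\lambda(1-[u])$. Since $\varphi[1-u]=[1-u]^p$, we have
$$\varphi\lambda_1-p\lambda_1=\log\frac{(1-[u])^p}{1-[u]^p}=-p\,\ell_1([u]).$$
Applying $\varphi^{-1}$ gives $(1-V)\lambda_1=-V\ell_1([u])$, which proves the first formula.

As $\delta(u)$ is fixed by $\varphi$, we have
$$V^n(\ell_1([u]))\delta(u)=V^n\big(\ell_1([u])\delta(u)\big)=V^n\theta\ell_2([u])=p^n\theta V^n\ell_2([u]).$$
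The sum $\sum_{n\ge1}p^nV^n\ell_2([u])$ lies in $pW(R)$, and the last claim follows. $\square$

## 3. The truncated regulator

**Definition 3.1.** For $U,U'\in W(R)^*$ with images $u,u'\in R^*$ put
$$\Phi(U,U')=\lambda(U)\,\delta(u')-\lambda(U')\,\frac{\theta U}{U}\in\mathcal M.$$
This pairing is bilinear.

**Proposition 3.2.** *The following congruences hold modulo $\mathcal E$:*

*(i) $\Phi(U,U')+\Phi(U',U)\equiv0$;*

*(ii) $\Phi(U,U')\equiv-\log U\cdot\theta U'/U'$ if $u=1$;*

*(iii) $\Phi(U,1-U)\equiv0$ if $1-U$ is a unit.*

*Proof.* A product of two elements of $VW(R)$ lies in $pW(R)$. The sum in (i) equals $\theta(\lambda(U)\lambda(U'))$, so it lies in $\mathcal E$. In (ii) we have $\lambda(U)=-\log U$, and therefore
$$\Phi(U,U')=-\log U\cdot\frac{\theta U'}{U'}-\theta\big(\lambda(U')\log U\big).$$

For (iii) put $X=[u]$ and $\lambda_1=\lambda(1-X)$. Let
$$\alpha=\log\frac UX,\qquad \beta=\log\frac{1-U}{1-X}.$$
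Then $\lambda(U)=-\alpha$ and $\lambda(1-U)=\lambda_1-\beta$. Moreover
$$\delta(1-u)=\theta\lambda_1-\frac{\theta X}{1-X},\qquad \frac{\theta U}{U}=\delta(u)+\theta\alpha.$$
Substituting these identities gives
$$\Phi(U,1-U)=-\lambda_1\delta(u)-\theta(\alpha\lambda_1)+\Big(\alpha\,\frac{\theta X}{1-X}+\beta\,\frac{\theta U}{U}\Big).$$
The first term lies in $\mathcal E$ by Lemma 2.7, and so does the second.

To treat the third, regard $X$ and $Z=U-X$ as variables, and consider the formal power series in $Z$
$$H(X,Z)=\int_0^Z\log\Big(1-\frac{\tau}{1-X}\Big)\frac{d\tau}{X+\tau}.$$
The operator $\partial_X-\partial_\tau$ sends the integrand to $(1-X)^{-1}(X+\tau)^{-1}$. Hence
$$\partial_ZH=\frac\beta U,\qquad \partial_XH=\frac\beta U+\frac{\alpha}{1-X}.$$
The coefficient of $Z^n$ in $H$ vanishes for $n<2$, and it lies in $\frac1{n!}\mathbb Z[X^{\pm1},(1-X)^{-1}]$.

Now return to the given elements of $W(R)$. We have $Z\in VW(R)$, so $Z^n\in p^{n-1}W(R)$. As $p$ is odd, the exponent of $p$ in $n!$ is at most $(n-1)/2$. So $H(X,Z)$ converges to an element of $pW(R)$. By the chain rule the third term is $\theta H(X,Z)$. $\square$

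**Notation 3.3.** The pairing $\Phi$ still depends on the lifts $U$ and $U'$. We now restrict the choice of lifts. The graded algebra $\operatorname{gr}R$ associated to $v$ is finitely generated, because it agrees with $\operatorname{gr}S$ in large weights. Choose $y_1,\dots,y_d\in\mathfrak r$ whose leading terms form a minimal system of generators of it.

Let $P=W[[Y_1,\dots,Y_d]]$, where $Y_i$ has weight $v(y_i)\ge1$. Let $\psi:P\to W(R)$ be the continuous $W$-algebra homomorphism with $\psi(Y_i)=[y_i]$. Let $J$ be the kernel of the composition $P\to W(R)\to R$. We will use three facts.

(a) If all monomials of $f\in P$ have weight at least $c$, then $\psi(f)$ and $\theta\psi(f)$ have no term of weight less than $c$. Indeed $f$ is a finite $P$-linear combination of monomials of weight at least $c$.

(b) Every $a\in R$ has a preimage in $P$ all of whose monomials have weight at least $v(a)$. This follows by successive approximation.

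(c) If $f\in J$, then its terms of weight less than $2$ have coefficients in $pW$. Indeed these terms are constant or linear, and the leading terms of $1,y_1,\dots,y_d$ are linearly independent over $\kappa$.

For $f\in P^*$ let $L_f$ be the image under $\psi$ of the sum of the non-constant terms of $f/f(0)$ of weight less than $2$. Then $L_{fg}=L_f+L_g$.

**Theorem 3.4.** *There is a homomorphism $\rho:K_2(R)\to\mathcal T$ such that*
$$\rho\{u,u'\}=\Phi(\psi f,\psi g)+\tfrac12\big(L_f\,\theta L_g-L_g\,\theta L_f\big)$$
*whenever $f,g\in P^*$ are preimages of $u,u'\in R^*$.*

*Proof.* The right hand side is a bilinear pairing $P^*\times P^*\to\mathcal T$, which we denote by $\rho(f,g)$. It is antisymmetric by Proposition 3.2(i). If $f$ and $1-f$ are units, then $L_f$ and $L_{1-f}$ are $W$-multiples of the same element. Hence $\rho(f,1-f)=0$ by Proposition 3.2(iii). By van der Kallen's theorem it remains to show that $\rho(f,g)=0$ when $f\in1+J$.

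For such an $f$, fact (c) gives $c=\log f(0)\in pW$ and $L_f\in pW(R)$. By (a) we have
$$\log\psi f=c+L_f+(\text{terms of weight}\ge2).$$
Write $g=g(0)(1+g_1)$. Then
$$\frac{\theta\psi g}{\psi g}=\theta\psi\big(g_1-\tfrac12g_1^2\big)+(\text{terms of weight}\ge3)=\theta L_g+(\text{terms of weight}\ge2).$$
In particular this series has no term of weight less than $1$. Since $w<3$, Proposition 3.2(ii) gives the following equalities in $\mathcal T$:
$$\Phi(\psi f,\psi g)=-\theta\Big(c\,\psi\big(g_1-\tfrac12g_1^2\big)\Big)-L_f\,\theta L_g=-L_f\,\theta L_g.$$
Therefore $\rho(f,g)=-\frac12\theta(L_fL_g)$. This is zero in $\mathcal T$ because $L_f\in pW(R)$. $\square$

## 4. The regulator of Dennis–Stein symbols

**Definition 4.1.** Let $a,b$ lie in the maximal ideal of a local ring. Their *Dennis–Stein symbol* is
$$\langle a,b\rangle=\{1-ac,c\},\qquad\text{where } c=\frac{b-1}{1-a}.$$
Note that $1-ac=(1-ab)/(1-a)$. Suppose that $a$ and $b$ are not zero divisors. Then in the $K_2$ of the total ring of fractions we have
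$$\{1-ac,c\}=-\{1-ac,a\}=-\{1-ab,a\}=\{1-ab,b\}.\tag{4.1.1}$$
This computation uses only bilinearity and the relations $\{1-i,i\}=0$ for $i=ac$, $a$ and $ab$.

**Definition 4.2.** Let $I=\{i\in R: v(i)>w\}$. For $i\in I$ and $b\in(\operatorname{Frac}S)^*$ put
$$\sigma(1-i,b)=\lambda(1-[i])\,\delta(b)\in\mathcal T.$$
The point of this definition is that $b$ need not lie in $R$.

**Proposition 4.3.** *The pairing $\sigma:(1+I)\times(\operatorname{Frac}S)^*\to\mathcal T$ is bilinear. If $a\in I$ and $b\in\mathfrak r$ are not zero divisors in $S$, then*
$$\rho\langle a,b\rangle=\sigma(1-ab,b).$$

*Proof.* Let $U\in W(R)$ be any lift of $1-i$ such that $U-1$ is negligible. Then
$$\lambda(U)-\lambda(1-[i])=\log\frac{1-[i]}{U}$$
is negligible, so $\sigma(1-i,b)=\lambda(U)\delta(b)$. A product of two such lifts is again such a lift, hence $\sigma$ is bilinear.

By 3.3(b), the element $1-i$ has a preimage $f\in P$ such that all monomials of $f-1$ have weight at least $v(i)>w$. Then $\psi f-1$, $\theta\psi f$, $L_f$ and $\theta L_f$ are negligible. So Theorem 3.4 gives
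$$\rho\{1-i,c\}=\sigma(1-i,c)\qquad(c\in R^*).$$
By Lemma 2.7 we have $\sigma(1-i,i)=0$ for every $i\in I$ which is not a zero divisor in $S$. Hence the computation (4.1.1) is valid for $\sigma$, and the claim follows. $\square$

The next formula measures the failure of the Steinberg relation for $\sigma$ when $x^q$ lies in $R$ but $x$ does not.

**Proposition 4.4.** *Let $q=p^j$ with $j\ge1$. Let $x\in S$ be a non-zero divisor such that $v(x)\ge w$ and $x^q\in R$. Then*
$$\sigma(1-x^q,x)=-\theta(p^j[x]).$$

*Proof.* By Lemma 2.7 the left hand side is the class of $-\sum_{n\ge1}\omega_n$, where
$$\omega_n=V^n(\ell_1([x^q]))\,\delta(x).$$
For $n\le j$ we have $\omega_n=p^n\ell_1([x]^{p^{j-n}})\delta(x)$. If $n<j$ this is negligible, because $\ell_1(X)$ is divisible by $X$. Since $\ell_1(X)-X$ is divisible by $X^2$, the element $\omega_j$ is congruent to $p^j[x]\delta(x)=\theta(p^j[x])$ modulo $\mathcal N$.

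Finally $\delta(x^q)=p^j\delta(x)$, so Lemma 2.7 gives
$$\sum_{n>j}\omega_n=\theta\Big(\sum_{n>j}p^{n-j}V^n\ell_2([x^q])\Big).$$
This lies in $\mathcal E$ because $x^q\in R$. $\square$

## 5. The kernel for tame singularities

**Notation 5.1.** We return to Notation 1.2 and assume that $A$ is tame and singular, with infinite residue field. Let $E$ be the least common multiple of the $e_i$. It is prime to $p$. Put $v_i=\operatorname{ord}_{\mathfrak n_i}/e_i$ and $v=\min_iv_i$ on $F$. Because $k$ is infinite, there is a $y\in\mathfrak m$ with $v_i(y)=1$ for every $i$.

For $g\in\frac1E\mathbb Z$ let
$$\operatorname{gr}_gF=\{v\ge g\}/\{v>g\}=\bigoplus_{i:\ e_ig\in\mathbb Z}\mathfrak n_i^{e_ig}/\mathfrak n_i^{e_ig+1}.$$
Let $\operatorname{gr}_gA$ be the $k$-subspace of classes represented by elements of $A$. We call $g\ge0$ a *gap* if $\operatorname{gr}_gA\ne\operatorname{gr}_gF$.

Since $B/A$ is non-zero and of finite length, there is a largest gap $\gamma$, and every $a\in F$ with $v(a)>\gamma$ lies in $A$. Multiplication by $y$ is an isomorphism $\operatorname{gr}_{g-1}F\to\operatorname{gr}_gF$ which carries $\operatorname{gr}_{g-1}A$ into $\operatorname{gr}_gA$. So if $g\ge1$ is a gap, then $g-1$ is a gap too.

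**Lemma 5.2.** *Assume that $\gamma\ge1$. Then there are a power $r\ge1$ of $p$ and a number $w\in\frac1E\mathbb Z$ such that*
$$1\le w<3,\qquad rw\text{ is a gap},\qquad prw>\gamma+1.$$

*Proof.* Let $r\ge1$ be the least power of $p$ with $2pr>\gamma+1$. Then $2r\le\gamma+1$. This follows from minimality if $r>1$, and from $\gamma\ge1$ if $r=1$.

Consider the numbers $\gamma-m$, with $m\ge0$ an integer, which lie in $\frac rE\mathbb Z$. As $E$ is prime to $p$, they form an arithmetic progression with difference $r$. Its largest term is at least
$$\gamma-r+1\ge\frac{\gamma+1}2\ge r.$$
Let $g$ be the largest term less than $3r$. Either $g$ is the largest term of the progression, so $g\ge(\gamma+1)/2$, or $g\ge2r$. In both cases $g\ge r$ and $pg>\gamma+1$. By 5.1 the number $g$ is a gap. Take $w=g/r$. $\square$

**Lemma 5.3.** *Let $r$ and $w$ be as above, and put $q=pr$. There are an integer $a$, a power $Q$ of $p$, and non-zero divisors $u,u'\in\mathfrak m$ such that $x=y^a(u/u')^Q$ has the following properties:*

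*(i) $v(x)=w$, and the class of $x^r$ in $\operatorname{gr}_{rw}F$ does not lie in $\operatorname{gr}_{rw}A$;*

*(ii) the elements $x^q/y$, $x^{qQ}/u$ and $x^{qQ}/u'$ lie in $A$, and $v>w$ on each of them.*

*Proof.* Fix an integer $N>\gamma+1$, and then a power $Q$ of $p$ with
$$(qQ-1)w-N>\max(\gamma,w).$$
As $E$ is prime to $p$, there is an integer $0\le a<Q$ such that $w_1=(w-a)/Q$ lies in $\frac1E\mathbb Z$. Note that $w_1\ge-1$. For the same reason, $e_iw_1$ is an integer if and only if $e_irw$ is an integer.

Consider the additive map
$$\operatorname{gr}_{w_1}F\longrightarrow\operatorname{gr}_{rw}F,\qquad z\longmapsto y^{ar}z^{Qr}.$$
Both sides are sums of one-dimensional $k_i$-spaces, indexed by the same set. In suitable bases the map is $c\mapsto c^{Qr}$ on each summand. Since $k_i/k$ is separable, $k_i^{Qr}$ spans $k_i$ over $k$. Hence the image spans $\operatorname{gr}_{rw}F$ over $k$. As $rw$ is a gap, the image is not contained in $\operatorname{gr}_{rw}A$. So there is a $z\in F^*$ with $v(z)=w_1$ such that $x=y^az^Q$ satisfies (i).

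Put $u'=y^N$ and $u=zy^N$. Both lie in $\mathfrak m$, because $v(u)\ge N-1>\gamma$. We have
$$v(x^q/y)=qw-1>\gamma,\qquad qw-1\ge3w-1>w.$$
For every $i$ we have $v_i(z)=(v_i(x)-a)/Q\le v_i(x)$. Hence $v$ is at least $(qQ-1)w-N$ on both $x^{qQ}/u$ and $x^{qQ}/u'$. This proves (ii). $\square$

**Theorem 5.4.** *Assume that $\gamma\ge1$, and keep the notation of Lemma 5.3. Then*
$$\xi=a\,\langle x^q/y,\,y\rangle+\langle x^{qQ}/u,\,u\rangle-\langle x^{qQ}/u',\,u'\rangle$$
*is a non-zero element of the kernel of $K_2(A)\to K_2(F)$.*

*Proof.* By (4.1.1) the image of $\xi$ in $K_2(F)$ is
$$a\{1-x^q,y\}+\{(1-x^q)^Q,u/u'\}=\{1-x^q,x\}=q\{1-x,x\}=0.$$

To show that $\xi\ne0$ we extend the residue field. Choose a coefficient field $k\subset\widehat A$. As the extensions $k_i/k$ are separable, Hensel's lemma gives an isomorphism of $k$-algebras $\widehat B\cong\prod k_i[[t]]$. Let $\kappa$ be an algebraic closure of $k$, and put
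$$S=\prod_i(k_i\otimes_k\kappa)[[t]].$$
This is a product of copies of $\kappa[[t]]$. We attach the integer $e_i$ to the copies which come from $k_i$. The function $v$ of 2.1 then extends the function $v$ on $B$.

Let $\mathfrak c=\{b\in B:v(b)>\gamma\}$, which is an ideal of both $A$ and $B$. Let $R\subset S$ be the preimage of
$$(A/\mathfrak c)\otimes_k\kappa\subset(B/\mathfrak c)\otimes_k\kappa=S/\mathfrak cS.$$
Then $R$ is as in 2.1, it contains $A$, and $\operatorname{gr}R=\operatorname{gr}A\otimes_k\kappa$.

Let $\rho$ be the regulator of $R$ for the number $w$ of Lemma 5.2, and write $q=p^j$. By Lemma 5.3(ii), Proposition 4.3 applies to the three symbols in $\xi$. Together with Proposition 4.4 it gives
$$\rho(\xi)=a\,\sigma(1-x^q,y)+Q\,\sigma(1-x^q,u/u')=\sigma(1-x^q,x)=-\theta(p^j[x]).$$
Suppose that this is zero in $\mathcal T$. By Lemma 2.5 the class of $x^r$ in $\operatorname{gr}_{rw}F$ lies in $\operatorname{gr}_{rw}A\otimes_k\kappa$, and hence in $\operatorname{gr}_{rw}A$. This contradicts Lemma 5.3(i). $\square$

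**Proposition 5.5.** *If $\gamma<1$, then $K_2(A)\to K_2(F)$ is not injective.*

*Proof.* In this case $\mathfrak m=yB$ and $\mathfrak m^2=y^2B$. We use the classical test by differential forms, as in [11]. Choose a coefficient field of $A/\mathfrak m^2$. The map $\{f,g\}\mapsto d\log f\wedge d\log g$, followed by reduction modulo $\mathfrak m$, gives a homomorphism
$$K_2(A)\longrightarrow\textstyle\bigwedge^2_k(\mathfrak m/\mathfrak m^2),\qquad\langle a,b\rangle\longmapsto-a\wedge b.$$

Assume first that $\prod k_i\ne k$. Since $k$ is infinite, there is a $z\in B^*$ whose class in $\prod k_i$ does not lie in $k$. By separability the same is true of $z^p$. Put $x=y^2z^p$ and
$$\xi=2\langle yz^p,y\rangle+\langle x^p/(yz),\,yz\rangle-\langle x^p/y,\,y\rangle\in K_2(A).$$
Its image in $K_2(F)$ is
$$\{1-x,y^2\}+\{1-x^p,z\}=\{1-x,x\}=0.$$
The first entries of the last two symbols in $\xi$ lie in $\mathfrak m^2$. So the image of $\xi$ in the exterior square is $-2\,yz^p\wedge y$, which is not zero.

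In the remaining case $B$ is a discrete valuation ring with residue field $k$. Let $t$ be a uniformizer. Then $\mathfrak m=t^eB$, and $e\ge2$ because $A\neq B$. Write $2e+1=mp^n$ with $p\nmid m$, and put $\xi=m\langle t^{e+1},t^e\rangle$. Its image in $K_2(F)$ is
$$ep^n\{1-t^m,t^m\}=0.$$
Its image in the exterior square is $-m\,t^{e+1}\wedge t^e$. This is not zero, because $e+1<2e$. $\square$

*Proof of Theorem 1.4.* If $A$ is regular, the map is injective by [3]. Suppose that $A$ is singular. If $k$ is finite, then it is perfect, and the map is not injective by Morrow's theorem recalled in 1.1. If $k$ is infinite, the map is not injective by Theorem 5.4 or Proposition 5.5. $\square$

**Remark 5.6.** The construction of $\rho$ does not require the integers $e_i$ to be prime to $p$. That hypothesis is used in Lemmas 5.2 and 5.3, to find an element $x$ of weight less than three such that $x^{q/p}$ lies outside $A$ while $x^q$ lies in the conductor. Without it such an element need not exist. For example, $k[[t^p,t^N]]$ with $p\nmid N$ contains every $p$-th power in $k[[t]]$, while its conductor is arbitrarily deep for large $N$. A further idea is therefore needed in the wild case.

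## References

[1] S. Bloch, *$K_2$ of Artinian $\mathbb Q$-algebras, with application to algebraic cycles*, Comm. Algebra **3** (1975), 405–428.

[2] R. Coleman, *Dilogarithms, regulators and $p$-adic $L$-functions*, Invent. Math. **69** (1982), 171–208.

[3] R. K. Dennis and M. R. Stein, *$K_2$ of discrete valuation rings*, Adv. Math. **18** (1975), 182–238.

[4] Y. Gao, *Counterexamples to the Artinian Geller conjecture in characteristic zero*, arXiv:2612.32953.

[5] S. Geller, *A note on injectivity of lower $K$-groups for integral domains*, with an appendix by R. K. Dennis and C. Sherman, Contemp. Math. **55** (1986), 437–447.

[6] L. Hesselholt and T. Nikolaus, *Algebraic $K$-theory of planar cuspidal curves*, arXiv:1903.08295.

[7] L. Illusie, *Complexe de de Rham–Witt et cohomologie cristalline*, Ann. Sci. École Norm. Sup. **12** (1979), 501–661.

[8] W. van der Kallen, *The $K_2$ of rings with many units*, Ann. Sci. École Norm. Sup. **10** (1977), 473–515.

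[9] K. Kato, *On $p$-adic vanishing cycles (application of ideas of Fontaine–Messing)*, Adv. Stud. Pure Math. **10** (1987), 207–251.

[10] A. Krishna, *On $K_2$ of one-dimensional local rings*, $K$-Theory **35** (2005), 139–158.

[11] M. Morrow, *$K$-theory of one-dimensional rings via pro-excision*, J. Inst. Math. Jussieu **13** (2014), 225–272; arXiv:1211.1533.

[12] S. Ünver, *The Chow–Kontsevich dilogarithm*, arXiv:2305.01950.
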